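\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cleveref}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\nr}{{\operatorname{nr}}}
\newcommand{\isom}{\simeq}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nrd}{Nrd}
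\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\crefname{theorem}{Theorem}{Theorems}
\crefname{proposition}{Proposition}{Propositions}
\crefname{lemma}{Lemma}{Lemmata}
\crefname{corollary}{Corollary}{Corollaries}
\crefname{definition}{Definition}{Definitions}
\crefname{example}{Example}{Examples}
\crefname{remark}{Remark}{Remarks}
\crefname{section}{Section}{Sections}

\begin{document}

\title{Rational points and CM points on quaternionic Shimura varieties of level $\Gamma_0(\fn)$}
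\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a totally indefinite division quaternion algebra over a totally real field $F$, and let $k$ be any number field.
We show that for a large prime $\fp$ of $F$ of odd residue degree, the Shimura variety $M_0^B(\fp)$ has a $k$-rational point if and only if $\fp$ splits in one of finitely many explicit CM fields.
The bound is effective and depends only on $k$ and $[F:\Q]$.
For all but finitely many $B$ we also treat primes of even degree and composite levels.
Finally, for every $B$, we show that at every large level without elliptic points all $k$-rational points are CM points.
\end{abstract}

\section{Introduction}

Mazur \cite{Mazur} proved in 1978 that the prime degrees of isogenies of elliptic curves over $\Q$ are bounded.
Momose \cite{Momose} divided the characters of isogenies of large prime degree over a number field $k$ into three types.
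Larson--Vaintrob \cite{LV} described suitable powers of such characters for abelian varieties of any dimension.
They also showed, under the generalized Riemann hypothesis, that Mazur's boundedness holds over $k$ exactly when $k$ contains no Hilbert class field of an imaginary quadratic field.

Now let $F$ be a totally real field of degree $d$ and $B$ a totally indefinite division quaternion algebra over $F$.
Let $M_0^B(\fn)$ be the associated Shimura variety of level $\Gamma_0(\fn)$, a projective variety of dimension $d$ over $\Q$.
For $d=1$, Arai--Momose \cite{AM} and Arai \cite{AraiEff,AraiIII} proved that $M_0^B(p)(k)$ is empty for large $p$ if $k$ is Galois, contains no Hilbert class field as above, and satisfies the following condition:
\begin{enumerate}
\item[$(*)$] for some prime $\ell$ of odd inertia degree in $k$, outside an explicit finite set, the field $F(\sqrt{-\ell})$ does not split $B$.
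\end{enumerate}
Matsuda \cite[Theorems 1.3 and 1.4]{Matsuda} extended this to higher dimension.
He assumes $(*)$, that $F \subseteq k$ are both Galois, and that $\fp$ splits totally over $\Q$.
His first theorem further requires $d \le 2$ and conditions on the class number, the subfields and the Galois group of $k$.
His second requires that $k$ contain none of a certain finite set of Weil numbers.

In this paper we replace these sufficient conditions by one which is necessary and sufficient, for arbitrary $F$, $B$ and $k$.
Let $\cL(B,k)$ be the set of totally imaginary quadratic extensions $L/F$ which split $B$ and admit a CM type with the following two properties:
\begin{itemize}
\item its reflex field is contained in $k$;
\item the reflex norm of every ideal $\fa$ of $k$ has a generator $\beta \in L$ with $\beta\overline{\beta} = N\fa$.
\end{itemize}
This set is finite.
For $F=\Q$ it consists of the imaginary quadratic fields which split $B$ and whose Hilbert class fields lie in $k$.

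We call the pair $(B,k)$ \emph{exceptional} if $F(\sqrt{-\ell})$ splits $B$ for all but finitely many of the rational primes $\ell$ which are norms of primes of $k$.
In that case $k$ contains an imaginary quadratic field, and every rational prime below a ramified prime of $B/F$ ramifies in $k$ (\cref{exceptional}).
Thus for given $F$ and $k$ only finitely many $B$ give exceptional pairs.

\begin{theorem}[\cref{prime_level}] \label{intro:A}
There is an effectively computable constant $c(k,d)$, depending only on $k$ and $d$, with the following property.
Let $\fp \notin \Ram(B/F)$ be a prime of $F$ of odd residue degree above a rational prime $p > c(k,d)$.
Then the following are equivalent:
\begin{enumerate}
\item $M_0^B(\fp)(k) \ne \varnothing$.
\item $M_0^B(\fp)(k)$ contains a CM point.
\item $\fp$ splits in some $L \in \cL(B,k)$.
\end{enumerate}
If $(B,k)$ is not exceptional, the same holds for primes of any residue degree, with an effectively computable constant $c(k,B)$.
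\end{theorem}

So the conclusion of Matsuda's two theorems holds if and only if $\cL(B,k) = \varnothing$.
We check in \cref{comparison} that his hypotheses imply this.
The next theorem treats composite levels.

\begin{theorem}[\cref{all_levels}] \label{intro:B}
Assume that $(B,k)$ is not exceptional.
Then for all but finitely many levels $\fn$, the set $M_0^B(\fn)(k)$ is either empty or contains a CM point.
It is empty for all but finitely many $\fn$ if and only if $\cL(B,k) = \varnothing$.
For exceptional pairs the same holds for the levels whose prime factors have odd residue degree.
\end{theorem}

The full analogue of Mazur's theorem would say that for large $\fn$ \emph{every} point of $M_0^B(\fn)(k)$ is a CM point.
We prove this, with no hypothesis on $F$, $B$ or $k$, for all levels without elliptic points.
For $d \ge 2$ these are exactly the levels for which $M_0^B(\fn)$ is smooth.

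\begin{theorem}[\cref{only_CM}] \label{intro:C}
For all but finitely many of the levels $\fn$ such that $M_0^B(\fn)$ has no elliptic points, the set $M_0^B(\fn)(k)$ consists of CM points.
\end{theorem}

This always covers a set of primes of positive density (\cref{positive_density}), even when the variety of level one has infinitely many $k$-rational points.

Two cases remain open.
For exceptional pairs we do not prove \cref{intro:A} at primes of even residue degree.
When $M_0^B(\fn)$ has both elliptic points and $k$-rational CM points, we do not exclude further $k$-rational points.
Also, our proofs of \cref{intro:B,intro:C} are not effective.

We start from the method of isogeny characters of \cite{SerreGal,Mazur,Momose,AM,LV}, applied to the character attached in \cite{Matsuda} to a point of the coarse moduli space.
A character of type 3 is shown to be given by a reflex norm, and from it we construct a $k$-rational CM point on the given Shimura variety.
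A character of type 2 is excluded by small auxiliary primes, as in the works just cited.
To find these primes for exceptional pairs, and uniformly in $B$, we use the zero-free half-plane for Hecke $L$-functions established in the recent preprints \cite{OpenAI,CT,Liu} (\cref{QRH}).
It is used nowhere else: for non-exceptional pairs all three theorems, with the constant $c(k,B)$, are independent of it.
\Cref{intro:C} also uses Faltings' finiteness theorem, which Ullmo \cite{Ullmo} applied to a fixed Shimura variety of neat level.
Here the level varies, and the main step is to prove good reduction at the large primes dividing it.

In \cref{section:preliminaries} we recall the Shimura varieties, and in \cref{section:CM} we construct rational CM points on them.
In \cref{section:local} we study the characters over local fields.
In \cref{section:global} we classify them over number fields and prove \cref{intro:A}.
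In \cref{section:levels} we prove \cref{intro:B,intro:C} and give examples.

\medskip
\textit{Notation.}
Number fields, including $F$, are subfields of $\Qbar \subseteq \C$.
We write $G_k$ for the absolute Galois group of a field $k$.
For a number field $k$, we write $\tilde{k}$ for its Galois closure and $h_k$ for its narrow class number, and put $\Sigma = \Hom(k,\Qbar)$.
Let $P(k)$ be the set of primes of $k$ whose norm is a rational prime unramified in $k$; it has density one.
A hat denotes $\otimes \hat{\Z}$.
The local reciprocity map $\art$ takes uniformizers to arithmetic Frobenius elements.

The set $\Ram(B/F)$ of ramified primes of $B/F$ is nonempty, and $\Delta$ is the product of the rational primes below it.
A \emph{level} is a nonzero ideal of $O_F$ with no prime factor in $\Ram(B/F)$.
A \emph{CM extension} is a totally imaginary quadratic extension of $F$.
We put
\[ w = \lcm \{ m : \phi(m) \le 2d \}. \]
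This is divisible by $12$, and it kills the roots of unity of every field of degree at most $2d$.
Finally $FR(q)$ is the set of roots of the polynomials $z^2 - tz + q$ with $t \in O_F$ and $4q - t^2$ totally nonnegative.
An element $\beta \in FR(q)$ has degree at most $2d$, all its conjugates have absolute value $\sqrt{q}$, and $F(\beta)$ is a CM extension unless $\beta = \overline{\beta}$.

\section{Preliminaries on the Shimura varieties} \label{section:preliminaries}

We follow \cite[Section 3]{Matsuda}.
Fix a positive involution $*$ of $B$, a maximal order $O_B$ stable under $*$, a free left $O_B$-module $\Lambda$ of rank one, and a nondegenerate alternating form $\psi \colon \Lambda \times \Lambda \to \Z$ with $\psi(bx,y) = \psi(x,b^*y)$.
Put $D = \End_B(\Lambda \otimes \Q)$ and $O = \End_{O_B}\Lambda$.
Then $D \isom B$, the order $O$ is maximal, and the adjoint involution of $\psi$ on $D$ is the standard involution.

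Let $G$ be the $\Q$-group of the $g \in D^\times$ with $\Nrd g \in \G_m$.
The $\R$-algebra homomorphisms $h \colon \C \to D \otimes \R$ form a space $(\C - \R)^d$.
The group $(D \otimes \R)^\times$ permutes its connected components transitively, through the signs of the reduced norm.
Let $X$ be the union of the two components on which $\psi(x,h(\sqrt{-1})y)$ is definite.
For an open subgroup $K$ of $G(\A_f) \cap \hat{O}^\times$, let $M_K$ be the canonical model of $G(\Q) \backslash X \times G(\A_f) / K$.
It is a normal projective variety over $\Q$.

Let $\Omega$ be an algebraically closed field of characteristic zero.
The points of $M_K(\Omega)$ correspond, compatibly with $\Aut \Omega$, to the isomorphism classes of quadruples $(A,\iota,\lambda,\eta K)$ of the following kind.
The triple $(A,\iota,\lambda)$ is a $*$-polarized QM-abelian variety: $A$ has dimension $2d$, the homomorphism $\iota \colon O_B \to \End A$ makes $\Lie A$ free over $F \otimes \Omega$, and the Rosati involution of the polarization $\lambda$ induces $*$.
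The map $\eta \colon \hat{\Lambda} \to \hat{T}A$ is an $O_B$-linear isomorphism carrying $\psi$ to the Weil pairing, for some identification $\hat{\Z} \isom \hat{\Z}(1)$.

At the point $[h,g]$, the algebra $\End_B^0 A$ is the centralizer of $h$ in $D$.
It is either $F$ or a CM extension, and in the latter case we speak of a \emph{CM point}.
The automorphism group of the quadruple consists of the $\gamma \in G(\Q) \cap gKg^{-1}$ centralizing $h$.
It is a finite subgroup of $(\End_B^0 A)^\times$, so it is killed by $w$.
The point is \emph{elliptic} if this group is larger than $\{\pm 1\}$.

For each prime $v \notin \Ram(B/F)$ we identify $O_v$ with $M_2(O_{F,v})$.
For a level $\fn$, let $O_\fn \subseteq O$ be the order of elements which are upper triangular modulo $\fn$.
We put
\[ K_\fn = G(\A_f) \cap \hat{O}_\fn^\times, \qquad M_0^B(\fn) = M_{K_\fn}. \]
The upper left entry is a ring homomorphism $\kappa \colon \hat{O}_\fn \to O_F/\fn$.
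The ring $\hat{O}_\fn$ acts through $\kappa$ on the image of the idempotent $\operatorname{diag}(1,0)$ in $\fn^{-1}\Lambda/\Lambda$.
Transporting this image by $\eta$, we obtain an $O_B$-stable subgroup $C \subseteq A[\fn]$ isomorphic to $(O_F/\fn)^2$.

\section{Construction of CM points} \label{section:CM}

\begin{definition}
An $O_F$-order $R$ in a CM extension $L$ is \emph{$\fn$-admissible at} a prime $v$ of $F$ if there is an embedding of $O_{F,v}$-algebras $R_v \to O_{\fn,v}$.
It is \emph{$\fn$-admissible} if this holds at every $v$.
\end{definition}

For $v \in \Ram(B/F)$ the condition means that $v$ does not split in $L$.
For $v \notin \Ram(B/F)$ it holds if $v \nmid \fn$, by the regular representation, and if $v$ splits in $L$, by the diagonal embedding.

For a CM type $\Phi$ of $L$, let $h_\Phi \colon \C \to L \otimes \R = \C^\Phi$ be the diagonal map.
The following is a variant of Eichler's embedding theorem.
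A ramified prime of $B$ is used in the same way as in \cite{CF}.

\begin{lemma} \label{embedding}
Let $R \subseteq L$ be $\fn$-admissible and let $\Phi$ be a CM type of $L$.
Then there are an $F$-embedding $j \colon L \to D$ and an element $g \in G(\A_f)$ such that $j \circ h_\Phi \in X$ and $g^{-1} j(\hat{R}) g \subseteq \hat{O}_\fn$.
\end{lemma}

\begin{proof}
No prime of $\Ram(B/F)$ splits in $L$, so there is an embedding $j$.
Since $D^\times$ is dense in $(D \otimes \R)^\times$, after conjugation we have $j \circ h_\Phi \in X$.
Any two embeddings $L_v \to D_v$ are conjugate, so there is $g \in \hat{D}^\times$ with $g^{-1} j(\hat{R}) g \subseteq \hat{O}_\fn$.

Choose $v_0 \in \Ram(B/F)$.
Then $D_{v_0}^\times$ normalizes $O_{\fn,v_0}$.
Both conditions are therefore preserved if we replace $(j,g)$ by $(bjb^{-1}, b\,j(s)\,g\,b_0)$, where $b \in D^\times$ has totally positive reduced norm, $s \in \hat{L}^\times$, and $b_0 \in D_{v_0}^\times$.
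The reduced norms of $D$ and $D_{v_0}$ are surjective.
Hence we can multiply $\Nrd g$ by any element of $F_+^\times N_{L/F}(\hat{L}^\times) F_{v_0}^\times$, where $F_+^\times$ is the group of totally positive elements.
By class field theory $\hat{F}^\times / F_+^\times N_{L/F}(\hat{L}^\times) \isom \Gal(L/F)$, and $F_{v_0}^\times$ surjects onto this group because $v_0$ does not split in $L$.
So we can arrange that $\Nrd g = 1$.
\end{proof}

\begin{corollary} \label{elliptic}
Let $\zeta$ be a root of unity generating a CM extension of $F$.
If $O_F[\zeta]$ is $\fn$-admissible, then $M_0^B(\fn)$ has an elliptic point.
\end{corollary}

\begin{proof}
In \cref{embedding}, $j(\zeta)$ is an automorphism of $[j \circ h_\Phi, g]$.
\end{proof}

\begin{definition}
Let $k$ be a number field.
A \emph{CM datum} over $k$ is a pair $(L,\Theta)$ of a CM extension $L$ and a subset $\Theta \subseteq \Sigma$ such that $\gamma\Theta = \Theta$ for $\gamma \in G_L$, and $\gamma\Theta = \Sigma - \Theta$ for $\gamma \in G_F - G_L$.
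\end{definition}

The formula $\Phi = \{ \gamma|_L : \gamma \in G_\Q,\ \gamma^{-1}|_k \in \Theta \}$ gives a bijection between such sets $\Theta$ and the CM types of $L$ which are stable under $G_k$, that is, whose reflex field lies in $k$.
The reflex norm from $k$ to $L$ is
\[ \theta(\alpha) = \prod_{\sigma \in \Theta} \sigma(\alpha). \]
It satisfies $\theta\overline{\theta} = N_{k/\Q}$.
So it is a homomorphism from $\Res_{k/\Q}\G_m$ to the torus $T = \{ y \in L^\times : y\overline{y} \in \G_m \}$, and it extends to ideles and ideals.

A field $L$ lies in $\cL(B,k)$ if and only if it splits $B$ and, for some CM datum $(L,\Theta)$, we have
\begin{equation} \label{generator}
\theta(\fq) = \beta_\fq O_L, \qquad \beta_\fq \overline{\beta}_\fq = N\fq
\end{equation}
with suitable $\beta_\fq \in L$, for all $\fq$ in a set of primes generating the class group of $k$.
Indeed the condition is automatic for principal ideals.
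Since $G_{F\tilde{k}}$ fixes $\Theta$, we have $L \subseteq F\tilde{k}$.
In particular $\cL(B,k)$ is finite.

\begin{proposition} \label{rational_CM}
Let $(L,\Theta)$ be a CM datum over $k$ and $R = O_F + \fc O_L$ an $\fn$-admissible order.
Let $S$ be a set of primes of $k$ not dividing $N\fc$, each satisfying \eqref{generator} with some $\beta_\fq \in R$.
Assume either that $S$ has density one, or that $R = O_L$ and $S$ generates the class group.
Then $M_0^B(\fn)(k)$ contains a CM point.
\end{proposition}

\begin{proof}
Let $U = T(\A_f) \cap \hat{R}^\times$ and $H = \theta^{-1}(T(\Q)U) \subseteq \hat{k}^\times$.
Then $H$ is an open subgroup containing $k^\times$.
Let $\varpi$ be a uniformizer at some $\fq \in S$, viewed as an idele.
The element $\theta(\varpi)/\beta_\fq$ lies in $T(\A_f) \cap \hat{O}_L^\times$.
At $v \mid \fc$ its component is $\beta_\fq^{-1} = \overline{\beta}_\fq/N\fq \in R_v^\times$.
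So $\varpi \in H$.
If $S$ has density one, then it meets every ray class.
If $R = O_L$, then $\hat{O}_k^\times \subseteq H$.
In both cases we get $H = \hat{k}^\times$.

Apply \cref{embedding} to the CM type $\Phi$ attached to $\Theta$, and put $h = j \circ h_\Phi$.
By the reciprocity law defining canonical models \cite[Definition 12.8]{Milne}, the $G_k$-conjugates of $[h,g]$ are the points $[h, j(\theta(s))g]$ with $s \in \hat{k}^\times$.
Now $\theta(s) \in T(\Q)U$, the group $j(T(\Q))$ centralizes $h$, and $g^{-1}j(U)g \subseteq K_\fn$.
So all these points are equal to $[h,g]$.
\end{proof}

\section{Characters of rational points over local fields} \label{section:local}

For the moment let $k$ be any field of characteristic zero, and let $x \in M_0^B(\fn)(k)$.
Represent $x$ by a quadruple $\mathbf{A} = (A,\iota,\lambda,\eta K_\fn)$ over $\kbar$.
It need not have a model over $k$, so we use the group $\cG_x$ of pairs $(\sigma,f)$, where $\sigma \in G_k$ and $f \colon {}^\sigma\mathbf{A} \to \mathbf{A}$ is an isomorphism.
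This is a profinite group with an exact sequence
\[ 1 \to \Aut \mathbf{A} \to \cG_x \to G_k \to 1. \]
By Weil descent, a continuous section over $G_{k'}$, for an algebraic extension $k'/k$, gives a model of $(A,\iota,\lambda,C)$ over $k'$.

The pair $(\sigma,f)$ acts on $A(\kbar)$ by $P \mapsto f(\sigma P)$.
Through $\eta$ we obtain a homomorphism $\rho \colon \cG_x \to K_\fn$, and $\cG_x$ acts on $C$ by $\nu = \kappa \circ \rho$.
Since $w$ kills $\Aut \mathbf{A}$, the character $\nu^w$ factors through $G_k$.
We denote it by
\[ \varphi_x \colon G_k \to (O_F/\fn)^\times. \]
For prime level it is a power of the $M_0$-character of \cite[Section 6]{Matsuda}.
If $y$ is the image of $x$ at a level $\fn' \mid \fn$, then $\cG_x \subseteq \cG_y$ and $\varphi_y \equiv \varphi_x \bmod \fn'$.

In the rest of this section $k$ is a finite extension of $\Q_\ell$ with residue field $\F_q$.
The abelian variety $A$ has potentially good reduction.
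Indeed, the rational character group of the toric part of its semistable reduction is a $B$-module of dimension at most $2d < \dim_\Q B$, so it is zero.
Let $\tilde{A}$ be the reduction over $\overline{\F}_q$.
We say that $s \in \cG_x$ has \emph{degree} $m$ if it induces the $q^m$-th power map on $\overline{\F}_q$.
The next lemma adapts an argument of Serre--Tate \cite{ST}.

\begin{lemma} \label{Frobenius}
Let $s \in \cG_x$ have degree $m \ge 0$.
Then $s$ acts on the prime-to-$\ell$ torsion of $A$ as an endomorphism $\pi_s \in \End_{O_B}\tilde{A}$.
There is $t_s \in O_F$, with $4q^m - t_s^2$ totally nonnegative, such that $\pi_s^2 - t_s\pi_s + q^m = 0$.
If $t_s^2 = 4q^m$, then $\pi_s \in F$.
Otherwise, for a root $\beta$ of $z^2 - t_s z + q^m$, the order $O_F[\beta]$ is $\fn$-admissible at every $v \nmid \ell$.
\end{lemma}

\begin{proof}
Write $s = (\sigma,f)$.
The reduction of ${}^\sigma A$ is $\tilde{A}^{(q^m)}$.
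Let $\pi_s$ be the relative Frobenius $\tilde{A} \to \tilde{A}^{(q^m)}$ followed by the reduction of $f$.
It acts on torsion points as claimed.
Since $f$ respects the polarizations, we have $\pi_s^\dagger\pi_s = q^m$, where $\dagger$ is the Rosati involution.

Put $t_s = \pi_s + \pi_s^\dagger$.
For a prime $\ell' \ne \ell$, the involution $\dagger$ is the adjunction for the Weil pairing on $V_{\ell'}\tilde{A}$.
Hence $t_s$ acts on this space as the reduced trace of $\rho(s)$, which lies in $F \otimes \Q_{\ell'}$.
As $\End(\tilde{A}) \otimes \Q_{\ell'}$ acts faithfully, we get $t_s \in F \cap \End\tilde{A} = O_F$.
For $\delta = \pi_s - \pi_s^\dagger$ we have $\delta\delta^\dagger = 4q^m - t_s^2$.
Apply the positivity of $\dagger$ to the elements $c\delta$ with $c \in F$.
It shows that $4q^m - t_s^2$ is totally nonnegative, and is zero only if $\delta = 0$, that is, $\pi_s = t_s/2$.
If it is nonzero and $v \nmid \ell$, then $\rho(s)_v \in O_{\fn,v}$ has the separable reduced characteristic polynomial $z^2 - t_s z + q^m$.
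This gives the last assertion.
\end{proof}

The $\pi_s$ with $s$ of degree zero form a group $J_x$ of automorphisms of the polarized abelian variety $\tilde{A}$.
It is therefore finite.
By \cref{Frobenius}, every $\zeta \in J_x - \{\pm 1\}$ generates a CM extension of $F$.
Hence $w$ kills $J_x$, and $-1$ is its only element of order two.
Applying $\kappa$, we obtain the following.

\begin{corollary} \label{unramified}
If $\fn$ is prime to $\ell$, then $\varphi_x$ is unramified, and every $s \in \cG_x$ of degree one satisfies $\nu(s)^2 - t_s\nu(s) + q = 0$ in $O_F/\fn$.
\end{corollary}

Next we consider a prime of the level above the residue characteristic.
For a finite extension $E$ of $\Q_p^\nr$ of degree $e$, let $\omega_{r,E} \colon G_E \to \F_{p^r}^\times$ be the fundamental character of level $r$ \cite[Section 1]{SerreGal}.
We omit $E$ when $e = 1$.
We need two results of Raynaud \cite[Th\'eor\`eme 3.4.3, Corollaire 3.3.6]{Raynaud}.
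\begin{enumerate}
\item[(R1)] A one-dimensional $\F_{p^r}$-representation of $G_E$ extends to a finite flat group scheme over $O_E$ if and only if its character is $\omega_{r,E}^b$ with $b = \sum_{j=0}^{r-1} b_jp^j$ and $0 \le b_j \le e$.
\item[(R2)] If $e < p-1$, the generic fiber functor on finite flat commutative group schemes over $O_E$ is fully faithful.
\end{enumerate}
The first assertion of the next lemma is standard; compare \cite{LV,Matsuda}.
The other two are the local input for \cref{intro:C}.

\begin{lemma} \label{above_p}
Let $p > w+1$, let $k/\Q_p$ be unramified, and let $\fp \mid \fn$ lie above $p$.
Fix an embedding $\F_\fp \subseteq \overline{\F}_p$.
There are unique integers $0 \le a_\sigma \le w$, indexed by the $\Q_p$-embeddings $\sigma \colon k \to \Qbar_p$, such that in $\overline{\F}_p$
\[ \varphi_x(\art u) = \prod_\sigma \sigma(u)^{-a_\sigma} \qquad (u \in O_k^\times). \]
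Moreover we have the following:
\begin{enumerate}
\item If some $a_\sigma$ equals $w/2$, then $J_x$ has an element of order four.
\item If $\Aut\mathbf{A} = \{\pm 1\}$ and every $a_\sigma$ is $0$ or $w$, then $\fp$ splits in $F(\zeta)$ for every $\zeta \in J_x - \{\pm 1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We reduce $\nu$ and $\varphi_x$ modulo $\fp$, and write $\#\F_\fp = p^r$ and $q = p^f$.
The inertia group $I = G_{k^\nr}$ has cohomological dimension one, so there is a continuous section $s \colon I \to \cG_x$.
We use it to regard $A$ as defined over $k^\nr = \Q_p^\nr$.
The order of $J_x$ is prime to $p$, so the image of $I$ in $J_x$ is cyclic, of order $e \mid w$.
Then $A$ has good reduction over $E = k^\nr(p^{1/e})$.

Let $C_1$ be an $\F_\fp$-line in $C$.
The group $I$ acts on it by $\nu$, which is of the form $\omega_r^c$.
The closure of $C_1$ in the abelian scheme over $O_E$ is finite flat, and $\omega_r|_{G_E} = \omega_{r,E}^e$.
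So (R1) gives $ce \equiv \sum b_jp^j \bmod p^r-1$ with $0 \le b_j \le e$.
Put $a_j = (w/e)b_j$, and extend this sequence with period $r$.
Then
\[ \varphi_x|_I = \omega_r^{\sum_{j=0}^{r-1} a_jp^j} = \omega_{rf}^{\sum_{j=0}^{rf-1} a_jp^j}. \]
Since $0 \le a_j \le w < p-1$, the digits $a_j$ are determined by the character.
As $\varphi_x$ is a tame character of $G_k$, its restriction to $I$ is equal to its own $q$-th power.
Hence $a_{j+f} = a_j$, and $\varphi_x|_I$ is the power of $\omega_f$ with exponent $\sum_{j=0}^{f-1} a_jp^j$.
The first assertion now follows from $\omega_f(\art u) \equiv u^{-1}$ \cite[Proposition 3]{SerreGal}, the $a_\sigma$ being the $a_j$.

Suppose that $J_x$ has no element of order four.
If $e$ is even, then $e/2$ is odd, and we multiply $s$ by the character $\gamma \mapsto \pi_{s(\gamma)}^{e/2} \in \{\pm 1\}$.
So we may assume that $e$ is odd.
Then $a_j = (w/e)b_j \ne w/2$.
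This proves (1).

Now make the assumptions of (2).
Let $\nu_0$ be the power of $\omega_r$ with exponent $\sum_{j=0}^{r-1}(a_j/w)p^j$.
By (R1) and (R2), it is the character of a finite flat group scheme $\mathcal{C}_0$ over $O_{k^\nr}$ with an action of $\F_\fp$.
The character $\mu = \nu\nu_0^{-1}$ is killed by $w$, so it factors through $\Gal(E'/k^\nr)$ for $E' = k^\nr(p^{1/w})$.
Let $\mathcal{A}$ be the abelian scheme over $O_{E'}$ extending $A$, and let $\mathcal{C}_1$ be the closure of $C_1$ in it.
By (R2) there is an $\F_\fp$-linear isomorphism $\mathcal{C}_1 \isom \mathcal{C}_0 \otimes O_{E'}$.

An element $\gamma \in I$ acts semilinearly on $\mathcal{A}$, and induces $\zeta^{\pm 1}$ on $\tilde{A}$, where $\zeta = \pi_{s(\gamma)}$.
On $\mathcal{C}_0 \otimes O_{E'}$ this action is $\mu(\gamma)^{\pm 1} \otimes \gamma$, because this holds on the generic fiber.
Therefore $\zeta$ acts on the special fiber of $\mathcal{C}_1$ as a scalar in $\F_\fp$.
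This special fiber is a nonzero group scheme, so the scalar is a root of $z^2 - t_{s(\gamma)}z + 1$.
If $\zeta \ne \pm 1$, the discriminant $(\zeta - \zeta^{-1})^2$ of this polynomial is prime to $p$, and hence $\fp$ splits in $F(\zeta)$.
Since $\Aut\mathbf{A} = \{\pm 1\}$, every element of $J_x$ is of the form $\pm\pi_{s(\gamma)}$.
This proves (2).
\end{proof}

For high powers of a fixed prime, which may be small or ramified, we use compactness instead.

\begin{lemma} \label{limit}
Let $k$ be a finite extension of $\Q_p$, let $\fp \notin \Ram(B/F)$ lie above $p$, and fix an embedding $F_\fp \subseteq \Qbar_p$.
Let $\varphi \colon G_k \to O_{F,\fp}^\times$ be a character.
Assume that for every $m$ its reduction modulo $\fp^m$ equals $\varphi_y$ for some $y \in M_0^B(\fp^m)(k)$.
Then there are $a_\sigma \in \{0,w\}$ such that $\varphi(\art u) = \prod_\sigma \sigma(u)^{-a_\sigma}$ for all $u \in O_k^\times$ close to $1$.
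\end{lemma}

\begin{proof}
Let $K'$ be the kernel of $\kappa^w$ on $K_{\fp^m}$.
Since all automorphism groups are killed by $w$, the group $K_{\fp^m}/K'$ acts freely on $M_{K'}$.
So $M_{K'} \to M_0^B(\fp^m)$ is a torsor, and its fiber over $y$ has class $\varphi_y$ (compare \cite[Section 6]{Matsuda}).
The set $Z_m$ of points $y \in M_0^B(\fp^m)(k)$ with $\varphi_y \equiv \varphi$ is thus the image of the $k$-points of a twist of the projective variety $M_{K'}$.
So $Z_m$ is compact and nonempty, and there is an element $(y_m)$ of $\varprojlim Z_m$.

Represent the $y_m$ by a single triple $(A,\iota,\lambda)$ and a decreasing sequence of cosets $\eta_mK_{\fp^m}$.
By compactness we may take all $\eta_m$ equal.
The groups $\cG_{y_m}$ are decreasing closed subgroups of $\cG_{y_0}$ of index at most $\#\Aut(A,\iota,\lambda)$, so their intersection is open.
Hence $A$ has a model over a finite extension $k'$ for which $\rho(G_{k'})$ is upper triangular at $\fp$.
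The upper left entry $\nu$ is a subrepresentation of $V_pA$, and $\nu^w = \varphi$ on $G_{k'}$.

By \cite{Tate}, $V_pA$ is Hodge--Tate with weights $0$ and $1$.
So $\varphi$ is Hodge--Tate with weights in $\{0,w\}$.
By another theorem of Tate \cite[Chapter III, Appendix]{SerreAb}, a Hodge--Tate character is given near $1$ by $u \mapsto \prod\sigma(u)^{-a_\sigma}$, where the $a_\sigma$ are its weights.
\end{proof}

\section{Characters of rational points over number fields} \label{section:global}

From now on $k$ is a number field.
For $a \in \Z^\Sigma$, we write $\alpha^a = \prod\sigma(\alpha)^{a_\sigma}$ for $\alpha \in k^\times$, and similarly $\fq^a$ for ideals.
Ideals of different number fields are compared in a common extension.

\begin{lemma} \label{Weil_numbers}
Let $a \in \{0,\dots,w\}^\Sigma$ be different from the constant $w/2$.
Let $S \subseteq P(k)$ be nonempty, and for each $\fq \in S$ let $\beta_\fq \in FR(N\fq)$ satisfy $(\beta_\fq)^w = \fq^a$.
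\begin{enumerate}
\item The field $L = F(\beta_\fq)$ is a CM extension and does not depend on $\fq$.
\item If $N\fq$ is unramified in $\Q(\beta_\fq)$ for some $\fq \in S$, then $a \in \{0,w\}^\Sigma$.
\item If $a \in \{0,w\}^\Sigma$ and $\Theta = \{\sigma : a_\sigma = w\}$, then $(L,\Theta)$ is a CM datum, and \eqref{generator} holds for all $\fq \in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fq \in S$, $\ell = N\fq$ and $\beta = \beta_\fq$.
The product of the ideals $\sigma(\fq)$ is $(\ell)$, which is squarefree in $\tilde{k}$.
So they are squarefree and pairwise coprime, and the map $b \mapsto \fq^b$ is injective on $\Z^\Sigma$.
It is also $G_\Q$-equivariant.

An element $\gamma \in G_F$ takes $\beta$ to $\beta$ or to $\overline{\beta} = \ell/\beta$.
In the first case $\gamma a = a$, and in the second $\gamma a = w - a$.
Since $a \ne w - a$, it follows that $\beta \ne \overline{\beta}$ and that $G_{F(\beta)}$ is the stabilizer of $a$ in $G_F$.
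This gives (1) and (3).
In case (2), $\ell$ is unramified in $\tilde{k}(\beta)$.
Taking the valuation at a prime of this field dividing $\sigma(\fq)$, we get $w \mid a_\sigma$.
\end{proof}

Let $\fp \notin \Ram(B/F)$ lie above a prime $p > w+1$ which is unramified in $k$, and let $x \in M_0^B(\fp)(k)$.
Choose an embedding $\Qbar \to \Qbar_p$ inducing $\fp$ on $F$, and let $\fP$ be the corresponding prime of $\Qbar$.
Then $\Sigma$ is the disjoint union of the sets of embeddings into $\Qbar_p$ of the completions of $k$ above $p$.
So \cref{above_p} gives an element $a \in \{0,\dots,w\}^\Sigma$, which we call the \emph{signature} of $x$.
By \cref{unramified}, $\varphi_x$ is unramified at the finite primes not above $p$.
Artin reciprocity therefore gives $\varphi_x(\alpha O_k) \equiv \alpha^a \bmod \fP$ for all totally positive $\alpha$ prime to $p$.

For each $\fq \in P(k)$ fix a totally positive generator $\alpha_\fq$ of $\fq^{h_k}$.
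Suppose that $\ell = N\fq$ is not $p$, and let $s \in \cG_x$ lift a Frobenius element at $\fq$.
By \cref{unramified}, $\nu(s)$ is congruent modulo $\fP$ to a root $\beta_\fq \in FR(\ell)$ of $z^2 - t_sz + \ell$.
Thus
\begin{equation} \label{congruence}
\beta_\fq^{wh_k} \equiv \alpha_\fq^a \mod \fP.
\end{equation}
The algebraic integer $\beta_\fq$ has bounded degree and bounded conjugates.
So the difference of the two sides lies in a finite set depending only on $k$, $d$ and $\fq$.
Hence there is an effectively computable $c_\fq \ge \ell$, depending only on these data, such that
\begin{equation} \label{equality}
\beta_\fq^{wh_k} = \alpha_\fq^a \quad \text{and} \quad (\beta_\fq)^w = \fq^a \qquad \text{if } p > c_\fq.
\end{equation}
We number the types as in \cite{Momose}.

\begin{proposition} \label{classification}
There is an effectively computable $c_1(k,d)$ such that for $p > c_1(k,d)$ one of the following holds.
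\begin{description}
\item[Type 2.] We have $a_\sigma = w/2$ for all $\sigma$.
\item[Type 3.] We have $a \in \{0,w\}^\Sigma$, and $\fp$ splits in some $L \in \cL(B,k)$.
\end{description}
\end{proposition}

\begin{proof}
Choose a finite set $S \subseteq P(k)$ of primes not dividing $wh_k$ which generates the class group and contains primes $\fq_1,\dots,\fq_{2d}$ with distinct norms $\ell_1,\dots,\ell_{2d}$.
Let $c_1$ be the maximum of $w+1$, $|\disc k|$, and the numbers $c_\fq$ and $(4N\fq)^d$ for $\fq \in S$.
Assume that $p > c_1$ and that $x$ is not of type 2.
By \eqref{equality} and \cref{Weil_numbers}, the $\beta_\fq$ with $\fq \in S$ all generate the same CM extension $L$.

By \eqref{equality}, $\beta_{\fq_i}$ is a $wh_k$-th root of an $\ell_i$-unit of $\tilde{k}$.
So $\ell_j$ is unramified in $\Q(\beta_{\fq_i})$ for $j \ne i$.
Suppose that $\ell_i$ ramifies in $\Q(\beta_{\fq_i})$ for every $i$.
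Then the subfields $\Q(\beta_{\fq_1},\dots,\beta_{\fq_i})$ of $L$, for $0 \le i \le 2d$, are strictly increasing.
This gives $2^{2d} \le [L:\Q] = 2d$, which is false.
Hence \cref{Weil_numbers} shows that $a \in \{0,w\}^\Sigma$ and that \eqref{generator} holds on $S$.

Each $v \in \Ram(B/F)$ is prime to $\ell_1$ or to $\ell_2$, so it does not split in $L$ by \cref{Frobenius}.
Thus $L$ splits $B$, and $L \in \cL(B,k)$.
Finally, the minimal polynomial of $\beta_{\fq_1}$ over $F$ has a root in $\F_\fp$.
The norm of its discriminant is nonzero and has absolute value at most $(4\ell_1)^d < p$.
So $\fp$ splits in $L$.
\end{proof}

We turn to type 2.

\begin{lemma} \label{type2}
Assume that $x$ is of type 2.
Consider the primes $\ell = N\fq$, with $\fq \in P(k)$, such that $\ell \nmid w$ and $(4\ell^{wh_k})^d < p$.
With fewer than $d$ exceptions, $-\ell$ is a square in $\F_\fp$ and is not a square in $F_v$ for any $v \in \Ram(B/F)$ prime to $\ell$.
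\end{lemma}

\begin{proof}
For each such $\ell$ choose $\fq$ and $s$, and write $\beta = \beta_\fq$ and $t = t_s$.
By \eqref{congruence}, $\fP$ divides $\beta^{wh_k} - \ell^{wh_k/2}$.
The norm of this number has absolute value at most $(4\ell^{wh_k})^d < p$, so it is zero.
Thus $\xi = \beta^2/\ell$ is a root of unity in $F(\beta)$, and $\xi^w = 1$.
We have
\[ t^2 = \ell\,\xi^{-1}(1+\xi)^2. \]
Suppose that $t \ne 0$.
Then $1+\xi$ is a unit outside $w$.
So the subfield $\Q(t)$ of $F$ is ramified at $\ell$ and unramified outside $w\ell$.
If this happens for $m$ different primes $\ell$, then $2^m \le d$ by the argument used in \cref{classification}, and so $m < d$.
For the other $\ell$ we have $t = 0$, and the assertions follow from \cref{unramified,Frobenius}.
\end{proof}

The following theorem was first proved over $\Q$ and $\Q(\sqrt{-3})$, with the boundary $7/8$, in \cite{OpenAI}.
The general case is due to Cureton and Thorner \cite{CT}.
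A stronger form is the Main Theorem of \cite{Liu}.

\begin{theorem} \label{QRH}
Let $k$ be a number field and $\chi$ a Hecke character of $k$ of finite order.
Then $L(s,\chi)$ has no zeros with $\operatorname{Re} s > 31/32$.
\end{theorem}

\begin{lemma} \label{nonresidues}
If $p$ exceeds an effectively computable constant depending only on $k$ and $d$, then there are at least $d$ primes $\ell = N\fq \le (\log p)^{256}$, with $\fq \in P(k)$ and $\ell \nmid w$, such that $-\ell$ is not a square modulo $p$.
\end{lemma}

\begin{proof}
All implied constants are effective and depend only on $k$ and $d$.
For odd $p$ unramified in $k$, the Hecke character $\chi(\fa) = \left(\frac{N\fa}{p}\right)$ is nontrivial, and the finite part of its conductor is $pO_k$.
In the strip $1/2 \le \operatorname{Re} s \le 2$ we have
\[ \frac{L'}{L}(s,\chi) = \sum_{|s-\varrho|<1} \frac{1}{s-\varrho} + O\bigl(\log(p(2+|s|))\bigr), \]
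where the sum runs over $O(\log(p(2+|s|)))$ zeros \cite[Proposition 5.7]{IK}.
By \cref{QRH}, the whole expression is $O(\log(p(2+|s|)))$ for $\operatorname{Re} s \ge 63/64$.
Integrate $-(L'/L)(s,\chi)\Gamma(s)Y^s$ along $\operatorname{Re} s = 2$, and move the line to $\operatorname{Re} s = 63/64$.
Do the same for $\zeta_k$, whose pole contributes $Y$.
With $\Lambda_k$ the von Mangoldt function of $k$, we obtain
\[ \sum_\fa \Lambda_k(\fa)\left(1 - \left(\frac{-N\fa}{p}\right)\right)e^{-N\fa/Y} = Y + O(Y^{63/64}\log p). \]

Take $Y = (\log p)^{128}$.
Then the error term is $O(Y^{127/128})$, and $Y^2 < p$ for large $p$.
The terms with $N\fa > Y^2$ contribute $O(1)$.
The terms with $\fa \notin P(k)$ or $\fa \mid w$ contribute $O(Y^{2/3})$.
Every remaining nonzero term belongs to a prime $\ell$ as in the statement, and each such $\ell$ contributes $O(\log Y)$.
So there are $\gg Y/\log Y$ of them.
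\end{proof}

\begin{proposition} \label{no_type2}
There is an effectively computable $c(k,d) \ge c_1(k,d)$ such that $x$ is of type 3 if $p > c(k,d)$ and $\fp$ has odd residue degree.
If $(B,k)$ is not exceptional, there is an effectively computable $c(k,B) \ge c_1(k,d)$ such that $x$ is of type 3 whenever $p > c(k,B)$.
\end{proposition}

\begin{proof}
A nonsquare of $\F_p$ remains a nonsquare in an extension of odd degree.
So in the first case, for large $p$, the primes given by \cref{nonresidues} rule out type 2 by \cref{type2}.

In the second case, a finite search yields $d$ primes $\ell = N\fq$, with $\fq \in P(k)$ and $\ell \nmid w\Delta$, such that $F(\sqrt{-\ell})$ does not split $B$.
For each of them $-\ell$ is a square in $F_v$ for some $v \in \Ram(B/F)$.
By \cref{type2}, they rule out type 2 as soon as $p$ exceeds all the numbers $(4\ell^{wh_k})^d$.
\end{proof}

\begin{theorem} \label{prime_level}
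Let $\fp \notin \Ram(B/F)$ lie above $p$.
Assume either that $\fp$ has odd residue degree and $p > c(k,d)$, or that $(B,k)$ is not exceptional and $p > c(k,B)$.
If $\fp$ splits in some $L \in \cL(B,k)$, then $M_0^B(\fp)(k)$ contains a CM point.
Otherwise $M_0^B(\fp)(k) = \varnothing$.
\end{theorem}

\begin{proof}
If $\fp$ splits in $L \in \cL(B,k)$, then $O_L$ is $\fp$-admissible, and \cref{rational_CM} gives a CM point.
This part needs no assumption on $p$.
Conversely, any point of $M_0^B(\fp)(k)$ is of type 3 by \cref{no_type2}, so $\fp$ splits in some $L \in \cL(B,k)$.
\end{proof}

\section{Rational points of arbitrary level} \label{section:levels}

\begin{theorem} \label{all_levels}
If $(B,k)$ is not exceptional, let $\mathcal{N}$ be the set of all levels.
Otherwise let $\mathcal{N}$ be the set of levels whose prime factors of even residue degree lie in a fixed finite set.
Then for all but finitely many $\fn \in \mathcal{N}$, the set $M_0^B(\fn)(k)$ is either empty or contains a CM point.
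It is empty for all but finitely many $\fn \in \mathcal{N}$ if and only if $\cL(B,k) = \varnothing$.
\end{theorem}

\begin{proof}
If $L \in \cL(B,k)$, then infinitely many primes $\fp$ of degree one split in $L$, and for these $M_0^B(\fp)(k) \ne \varnothing$ by \cref{rational_CM}.
For the rest, let $\fn_1,\fn_2,\dots$ be distinct elements of $\mathcal{N}$, and let $x_i \in M_0^B(\fn_i)(k)$.
It suffices to show that $\cL(B,k) \ne \varnothing$ and that some $M_0^B(\fn_i)(k)$ contains a CM point.
We may pass to subsequences freely.

For each $i$ and each $\fq \in P(k)$, choose a lift $s_{i,\fq} \in \cG_{x_i}$ of a Frobenius element at $\fq$.
For fixed $\fq$, the elements $t_{s_{i,\fq}}$ of \cref{Frobenius} lie in a finite set.
By a diagonal argument, we may assume that for each $\fq$ they take a constant value $t_\fq$ for large $i$.

We claim that there is $a \in \{0,w\}^\Sigma$ such that, for all but finitely many $\fq \in P(k)$, a root $\beta_\fq$ of $z^2 - t_\fq z + N\fq$ satisfies $(\beta_\fq)^w = \fq^a$.

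First suppose that infinitely many primes divide the $\fn_i$.
We may assume that $\fp_i \mid \fn_i$, where the residue characteristic of $\fp_i$ tends to infinity.
By \cref{no_type2}, we may assume that the images of the $x_i$ in $M_0^B(\fp_i)$ are of type 3 and have a common signature $a$.
For given $\fq$, the claim then follows from \eqref{equality} by taking $i$ large.

Otherwise we may assume that $\fp^i \mid \fn_i$ for a fixed prime $\fp$ above $p$.
For each $m$ there are only finitely many characters $G_k \to (O_F/\fp^m)^\times$ unramified outside $p\infty$.
So we may assume that the characters $\varphi_{x_i} \bmod \fp^i$ converge to a character $\varphi \colon G_k \to O_{F,\fp}^\times$, unramified outside $p\infty$.
Choose $\Qbar \to \Qbar_p$ inducing $\fp$ on $F$, and apply \cref{limit} at each prime of $k$ above $p$.
By Artin reciprocity there is $a \in \{0,w\}^\Sigma$ such that $\varphi(\alpha O_k) = \alpha^a$ for all totally positive $\alpha$ which are $p$-adically close to $1$.
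Let $\fq \nmid p$.
By \cref{unramified}, a $\fp$-adic limit point of the $\nu(s_{i,\fq})$ is a root $\beta_\fq$ of $z^2 - t_\fq z + N\fq$, and $\varphi(\fq) = \beta_\fq^w$.
Some power $\fq^m$ with $m \ge 1$ has a generator $\alpha$ as above.
Then $\beta_\fq^{wm} = \alpha^a$, which proves the claim.

Let $S$ be the set of primes in the claim which do not divide $\Delta$.
It has density one.
By \cref{Weil_numbers} there is a CM datum $(L,\Theta)$ such that $L = F(\beta_\fq)$ and \eqref{generator} holds for all $\fq \in S$.
Fix $\fq \in S$ and put $\ell = N\fq$.
For large $i$, the order $O_F[\beta_\fq]$ is $\fn_i$-admissible at every $v \nmid \ell$ by \cref{Frobenius}.
The ideals $\theta(\fq)$ and $\overline{\theta(\fq)}$ are coprime and have product $(\ell)$, so every $v \mid \ell$ splits in $L$.
Therefore $O_F[\beta_\fq]$ is $\fn_i$-admissible for large $i$.
In particular $L$ splits $B$, and $L \in \cL(B,k)$.

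Let $R \subseteq O_L$ be the $O_F$-algebra generated by all the $\beta_\fq$ with $\fq \in S$.
It is already generated by those with $\fq$ in a finite subset $S_0$.
The orders of a quadratic \'etale algebra over $F_v$ are totally ordered by inclusion.
So for each $v$ we have $R_v = O_{F,v}[\beta_\fq]$ for some $\fq \in S_0$.
Hence $R$ is $\fn_i$-admissible for large $i$, and \cref{rational_CM} gives a CM point in $M_0^B(\fn_i)(k)$.
\end{proof}

For $x \in M_0^B(\fn)(k)$ and a prime $\fq$ of $k$, let $J_{x,\fq}$ be the group $J_x$ of \cref{section:local} formed over $k_\fq$.
In the next proposition the bound does not depend on $\fn$.

\begin{proposition} \label{good_reduction}
Assume that $M_0^B(\fn)$ has no elliptic points, and let $x \in M_0^B(\fn)(k)$.
Then $J_{x,\fq} = \{\pm 1\}$ for every prime $\fq$ of $k$ whose residue characteristic $p$ exceeds $c_2 = \max(c(k,d),\Delta)$.
\end{proposition}

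\begin{proof}
Suppose not.
Choose $\zeta \in J_{x,\fq} - \{\pm 1\}$, of order four if possible.
By \cref{elliptic}, it suffices to show that $O_F[\zeta]$ is $\fn$-admissible at every $v$.
For $v \nmid p$ this follows from \cref{Frobenius}.
The primes above $p$ are not in $\Ram(B/F)$.
So it remains to show that every $\fp \mid \fn$ above $p$ splits in $F(\zeta)$.

Apply \cref{classification} to the image of $x$ in $M_0^B(\fp)(k)$.
If it is of type 3, then $\fp$ splits in $F(\zeta)$ by \cref{above_p} (2).
If it is of type 2, then $\zeta$ has order four by \cref{above_p} (1), and $\fp$ has even residue degree by \cref{no_type2}.
So $-1$ is a square in $\F_\fp$, and again $\fp$ splits in $F(\zeta)$.
\end{proof}

If $(B,k)$ is not exceptional, the same proof works with $c(k,B)$ in place of $c(k,d)$.

\begin{theorem} \label{only_CM}
There are only finitely many levels $\fn$ such that $M_0^B(\fn)$ has no elliptic points and $M_0^B(\fn)(k)$ contains a point which is not a CM point.
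\end{theorem}

\begin{proof}
Let $x$ be such a point, with abelian variety $A$ and subgroup $C$.
The kernel of $\cG_x \to G_k$ is $\{\pm 1\}$.
So the action on $A[3]$ gives a homomorphism $G_k \to \GL_{4d}(\F_3)/\{\pm 1\}$.
By \cref{good_reduction} it is unramified above all $p > c_2$.
By Hermite's theorem it is trivial on $G_{k'}$, for a number field $k'$ independent of $\fn$ and $x$.

Every element of $G_{k'}$ has a unique lift to $\cG_x$ acting trivially on $A[3]$.
This section gives a model of $(A,\iota,C)$ over $k'$.
An inertia group above $p > c_2$ acts on $T_3A$ through $\{\pm 1\}$ and on $A[3]$ trivially, so it acts trivially on $T_3A$.
Thus $A$ and $A' = A/C$ have good reduction above all $p > c_2$ \cite{ST}.
By the theorem of Faltings and Zarhin \cite{Faltings,Zarhin}, there are only finitely many isomorphism classes of abelian varieties of dimension $2d$ over $k'$ with this property.

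Each of them carries only finitely many actions of $O_B$ up to isomorphism over $\Qbar$.
Indeed, let $\mathcal{E}$ be its geometric endomorphism ring.
An action makes $\mathcal{E}$ a lattice over the order $O_B \otimes_\Z \mathcal{E}^{\operatorname{opp}}$ in a semisimple $\Q$-algebra.
Two actions giving isomorphic lattices are conjugate under $\mathcal{E}^\times$.
By the Jordan--Zassenhaus theorem \cite[Theorem 26.4]{Reiner}, there are only finitely many isomorphism classes of lattices of a given rank.

So there are only finitely many possibilities for the pair $(A,A')$ with its actions of $O_B$.
It remains to see that this pair determines $\fn$.
Since $x$ is not a CM point, $\Hom_B^0(A,A')$ is spanned over $F$ by the quotient map.
Hence for any nonzero $f$ in this space, the $\hat{O}_F$-lattice $f^{-1}\hat{T}A'$ has elementary divisors $\fa,\fa,\fa\fn^{-1},\fa\fn^{-1}$ with respect to $\hat{T}A$, for some fractional ideal $\fa$.
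These determine $\fn$.
\end{proof}

\begin{corollary} \label{positive_density}
For all but finitely many primes $\fp$ of $F$ with $N\fp \equiv -1 \bmod w$, the set $M_0^B(\fp)(k)$ consists of CM points.
These primes have positive density.
\end{corollary}

\begin{proof}
An elliptic point has an automorphism of some order $m > 2$ dividing $w$.
Its image under $\kappa$ is a root in $\F_\fp$ of the $m$-th cyclotomic polynomial.
Since $\fp \nmid w$, this gives $N\fp \equiv 1 \bmod m$, a contradiction.
So \cref{only_CM} applies.
As $F$ is real, $-1$ lies in the image of $G_F$ in $(\Z/w)^\times$, and Chebotarev's theorem gives the density.
\end{proof}

We end by describing the exceptional pairs, comparing our hypotheses with those of \cite{Matsuda}, and giving examples.

\begin{lemma} \label{exceptional}
Let $(B,k)$ be exceptional, and let $v \in \Ram(B/F)$ lie above the rational prime $r$.
Then $-N\fq$ is not a square in $F_v$ for any prime $\fq \nmid 2r$ of $k$.
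Moreover, either $r \equiv 3 \bmod 4$ and $\sqrt{-r} \in k$, or $r = 2$ and $k$ contains $\sqrt{-1}$ or $\sqrt{-2}$.
\end{lemma}

\begin{proof}
Let $b$ be an integer whose class lies in the image of $G_k$ in $(\Z/8r)^\times$.
By Chebotarev's theorem, infinitely many primes $\ell \equiv b \bmod 8r$ are norms of primes of $k$.
For these $\ell/b$ is a square in $\Q_r$.
So $-b$ is not a square in $F_v$.
Taking $b = N\fq$ gives the first assertion, and taking $b = 1$ gives $r \not\equiv 1 \bmod 4$.
If $r \equiv 3 \bmod 4$ and $\sqrt{-r} \notin k$, we could take for $b$ a nonresidue modulo $r$.
If $r = 2$ and $k$ contains neither $\sqrt{-1}$ nor $\sqrt{-2}$, we could take $b \equiv -1 \bmod 8$.
In both cases $-b$ would be a square in $\Q_r$.
\end{proof}

\begin{remark} \label{comparison}
In \cite[Theorems 1.3 and 1.4]{Matsuda} the prime $\ell$ of $(*)$ does not divide $2\Delta$.
So the pair $(B,k)$ is not exceptional, by \cref{exceptional}.
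The remaining hypotheses force $\cL(B,k) = \varnothing$.
Indeed $k$ is Galois and contains $F$, so any $L \in \cL(B,k)$ lies in $k$.
By \eqref{generator}, $k$ then contains an element of $FR(\ell)$ for every totally split $\ell$, which Theorem 1.4 of \cite{Matsuda} excludes.
In Theorem 1.3 of \cite{Matsuda}, $L$ is quadratic or biquadratic, so its CM type is induced from an imaginary quadratic field $E \subseteq k$.
Every ideal $N_{k/E}\fa$ becomes principal in $L$, so its $d$-th power is principal in $E$.
As the class number of $k$ is assumed prime to $d$, the ideal $N_{k/E}\fa$ is itself principal.
Then $k$ contains the Hilbert class field of $E$, which is also excluded.
Hence under either set of hypotheses, $M_0^B(\fn)(k)$ is empty for all but finitely many levels $\fn$, prime or not.
\end{remark}

\begin{example}
Suppose that $k$ contains no CM field.
Then for every $F$ and $B$ the pair $(B,k)$ is not exceptional, and $\cL(B,k) = \varnothing$ because reflex fields are CM fields.
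So $M_0^B(\fn)(k) = \varnothing$ for all but finitely many $\fn$.

Next let $F = \Q(\sqrt{2})$ and $k = \Q(\sqrt{-6})$, and let $B$ be split by $L = Fk$.
The class group of $k$ is generated by the prime above $2$, which satisfies \eqref{generator} with $\beta = \sqrt{2}$.
So $\cL(B,k) = \{L\}$, although $k$ contains no Hilbert class field of an imaginary quadratic field.
For $\fp$ above a large prime $p$ split in $F$, the set $M_0^B(\fp)(k)$ is nonempty exactly when $p$ splits in $k$.

Finally let $B/\Q$ have discriminant $6$, and let $k = \Q(\sqrt{-1},\sqrt{-3})$.
This pair is exceptional, and $\cL(B,k) = \{\Q(\sqrt{-1}),\Q(\sqrt{-3})\}$.
For large $p$, the set $M_0^B(p)(k)$ is empty exactly when $p \equiv 11 \bmod 12$.
\end{example}

\begin{thebibliography}{Mom95}

\bibitem[Ara13]{AraiIII} K. Arai, \emph{Algebraic points on Shimura curves of $\Gamma_0(p)$-type (III)}, arXiv:1303.5270.

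\bibitem[Ara14]{AraiEff} K. Arai, \emph{An effective bound of $p$ for algebraic points on Shimura curves of $\Gamma_0(p)$-type}, Acta Arith. \textbf{164} (2014), 343--353.

\bibitem[AM14]{AM} K. Arai and F. Momose, \emph{Algebraic points on Shimura curves of $\Gamma_0(p)$-type}, J. Reine Angew. Math. \textbf{690} (2014), 179--202.

\bibitem[CF99]{CF} T. Chinburg and E. Friedman, \emph{An embedding theorem for quaternion algebras}, J. London Math. Soc. (2) \textbf{60} (1999), 33--44.

\bibitem[CT26]{CT} Cureton and Thorner, preprint (2026), Theorem 1.1 and Corollary 1.2, as quoted in the introduction of \cite{Liu}.

\bibitem[Fal83]{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

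\bibitem[LV14]{LV} E. Larson and D. Vaintrob, \emph{Determinants of subquotients of Galois representations associated with abelian varieties}, with an appendix by B. Conrad, J. Inst. Math. Jussieu \textbf{13} (2014), 517--559.

\bibitem[Liu26]{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[Mat23]{Matsuda} K. Matsuda, \emph{Rational points on Shimura varieties classifying abelian varieties with quaternionic multiplication}, arXiv:2311.10668.

\bibitem[Maz78]{Mazur} B. Mazur, \emph{Rational isogenies of prime degree}, with an appendix by D. Goldfeld, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem[Mil05]{Milne} J. S. Milne, \emph{Introduction to Shimura varieties}, in: Harmonic analysis, the trace formula, and Shimura varieties, Clay Math. Proc. 4, 2005, 265--378.

\bibitem[Mom95]{Momose} F. Momose, \emph{Isogenies of prime degree over number fields}, Compositio Math. \textbf{97} (1995), 329--348.

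\bibitem[Ope26]{OpenAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\operatorname{Re} s > 7/8$}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Ray74]{Raynaud} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem[Rei75]{Reiner} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[Ser68]{SerreAb} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Ser72]{SerreGal} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[ST68]{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968), 492--517.

\bibitem[Tat67]{Tate} J. Tate, \emph{$p$-divisible groups}, in: Proceedings of a conference on local fields (Driebergen, 1966), Springer, 1967, 158--183.

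\bibitem[Ull04]{Ullmo} E. Ullmo, \emph{Points rationnels des vari\'et\'es de Shimura}, Int. Math. Res. Not. 2004, no. 76, 4109--4125.

\bibitem[Zar85]{Zarhin} Yu. G. Zarhin, \emph{A finiteness theorem for unpolarized Abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. \textbf{79} (1985), 309--321.

\end{thebibliography}

\end{document}
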